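# Exact self-accelerated vortices in nonequilibrium photon condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Gladilin and Wouters showed that a pumped condensate of noninteracting photons hosts vortices with a finite core, which move on circles by themselves. We prove that the continuum mean-field form of their model has exact solutions of this kind in a circular cavity, in a regime of strong energy relaxation and weak losses. The construction gives the full core profile, the speed and the orbit radius. The core size is independent of the loss rate and differs asymptotically from both existing estimates. The losses determine the speed instead.

*Introduction –* In an ideal Bose gas at equilibrium, nothing limits the size of a vortex core. Photons in a dye-filled microcavity [1] barely interact, but they are continually lost and replaced. Gladilin and Wouters [2] found numerically that this suffices for a finite core. They estimated its radius as $\sqrt{J/\gamma}$, with $J$ the tunneling rate and $\gamma$ the loss rate. They also saw the vortex accelerate by itself and settle on a roughly circular path. Such orbits strongly affect vortex pair annihilation [3].

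Analytical work has concentrated on static properties. Yzewyn and Wouters [4] obtained the refined length $\sqrt{J/\kappa\gamma}$, with $\kappa$ the energy relaxation parameter, from the static linear response of the uniform condensate. Krauß *et al.* found approximate vortex profiles after eliminating the dye [5] and studied the effect of a trap [6]. Spontaneous vortex motion is also known for the complex Ginzburg–Landau equation [7], for polaritons [8] and for class-B lasers [9], where the vortex flees the unused gain in its core. To our knowledge, no moving vortex has been constructed for photon condensates, and neither its speed nor its orbit has been calculated.

Here we construct such vortices with the dye dynamics fully retained. We build on the logarithmic drag of a Ginzburg–Landau vortex [10,11], the gluing method of Ref. [12] and a known coercivity estimate [13,14]. The new element is the control of the trail that the vortex leaves in the dye.

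*Model –* We use the classical field model of Refs. [2,15], without noise and in the continuum limit [4]. With $\hbar=1$,

$$
\begin{aligned}
&i\partial_t\psi=-(1-i\kappa)J\nabla^2\psi+\tfrac i2\,[B_{21}M_2-B_{12}M_1-\gamma]\psi,\\
&\partial_t(M_2+n)+2J\,\nabla\cdot j=\gamma(\bar n-n).
\end{aligned}\tag{1}
$$

Here $n=|\psi|^2$, $j=\mathrm{Im}\,\bar\psi\nabla\psi$, and $\gamma\bar n$ is the pump rate. The numbers $M_1$ and $M_2$ of ground-state and excited molecules have a fixed sum, and $B_{12}$ and $B_{21}$ are the absorption and emission coefficients. As in Ref. [15], $\kappa$ is constant.

Put $B=B_{12}+B_{21}$. We measure density in units of $\bar n$, time in units of $2/B\bar n$, and length in units of

$$
\xi=\sqrt{\frac{2\kappa J}{B\bar n}}.\tag{2}
$$

Write the square bracket in Eq. (1) as $B\bar n\,g$, with $g=1+h-n$. Then $h$ is the excess of the total excitation, and

$$
\partial_t\psi=(1+i\alpha)\nabla^2\psi+g\psi,\qquad
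\partial_th+2\alpha\nabla\cdot j=\delta(1-n),\tag{3}
$$

where $\alpha=1/\kappa$ and $\delta=2\gamma/B\bar n$. The cavity is the disk $D=\{|x|<R\}$ with a reflecting wall, $\partial_n\psi=0$.

At a zero of a smooth field, $\nabla\cdot j=\mathrm{Im}\,\bar\psi\nabla^2\psi$ vanishes, so $\partial_th=\delta$. No smooth stationary state can therefore contain a vortex. We look for rotating states,

$$
\psi(x,t)=e^{-i\mu t}\psi(\mathcal R_{-\Omega t}x),\qquad h(x,t)=h(\mathcal R_{-\Omega t}x),\tag{4}
$$

where $\mathcal R_\varphi$ is the rotation by the angle $\varphi$.

*Results –* Let $V(y)=f(r)e^{i\vartheta}$, with $y=r(\cos\vartheta,\sin\vartheta)$, be the standard vortex solution of $\nabla^2V+(1-|V|^2)V=0$. Its modulus increases from 0 to 1 [16]. Define

$$
C_M=\frac1{4\pi}\int\mathcal A\,\mathcal B'\,dy_1,\qquad
\mathcal A(y_1)=\int(1-f^2)\,dy_2,\qquad
\mathcal B(y_1)=\int\frac{f^2y_1}{r^2}\,dy_2 .\tag{5}
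$$

This constant is positive, because $\mathcal B=\mathrm{sgn}(y_1)\int_{-\pi/2}^{\pi/2}f^2(|y_1|/\cos u)\,du$ is increasing. The approximation $f^2\approx r^2/(r^2+2)$ gives the estimate $C_M\approx\pi^2/(4\sqrt2)\approx1.7$.

For $0<\rho<1$ and $v\ne0$, let $q_m=\sqrt{-imv/\rho}$ with $\mathrm{Re}\,q_m>0$. In terms of modified Bessel functions, set

$$
b(\rho,v)=\mathrm{Re}\sum_{m\ge1}q_m\frac{d}{dz}\Big[I_m(z)K_m(z)-\frac{K_m'(q_m)}{I_m'(q_m)}I_m(z)^2\Big]_{z=\rho q_m}.\tag{6}
$$

We show below that $b$ is continuous and that, locally uniformly in $v$,

$$
b\to-\pi|v|/8\quad(\rho\to0),\qquad b\to+\infty\quad(\rho\to1).\tag{7}
$$

**Theorem.** *There is a constant $\tau\in(0,1)$ such that the following holds for every $C_0>1$ and all sufficiently large $R$. Put $v_0=R\sqrt{\delta/\ln R}$ and assume*

$$
R/C_0\le\kappa\le R^{1+\tau},\qquad 1/C_0\le v_0\le C_0 .\tag{8}
$$

*Then Eq. (3) has a smooth solution of the form (4) with $\Omega>0$. If $C_MR/\kappa\le\pi v_0/8-1/C_0$, it has another one with $\Omega<0$.*

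*Each solution has exactly one zero, of winding number $+1$. The zero lies at distance $o(1)$ from a point $p=(\rho R,0)$, with $\rho$ bounded away from 0 and 1. With $c=\Omega\rho R$, and uniformly in the range (8),*

$$
\sup_{x\in D}\big||\psi(x)|-f(|x-p|)\big|=O(R^{-9/10}),\tag{9}
$$

$$
c^2\ln R=\delta\,[1+O(1/\ln R)],\tag{10}
$$

$$
b(\rho,v_0)=\mathrm{sgn}(\Omega)\,C_MR/\kappa+o(1).\tag{11}
$$

The proof is given in the supplementary derivations.

By Eq. (9), the core has the Ginzburg–Landau shape and the size $\xi$, although the photons do not interact. Changing $\gamma$ by any fixed factor leaves this size asymptotically unchanged. Since $\xi^2=\kappa\delta J/\gamma$, throughout the range (8) we have

$$
\sqrt{J/\kappa\gamma}\ \ll\ \xi\ \ll\ \sqrt{J/\gamma}.
$$

Neither earlier estimate is therefore universal. The static response of Ref. [4] lets the reservoir adjust fully. A moving vortex instead crosses its own core in a time $1/|c|$, during which $h$ changes only by about $\delta/|c|\ll1$. Every missing photon is then stored in an excited molecule, and the resulting gain $g\simeq1-n$ heals the condensate.

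The losses set the speed, which in physical units is

$$
v_{\rm vc}\simeq\sqrt{\kappa J\gamma/\ln R}.
$$

The pump deposits surplus excitation wherever the dark core passes. This trail pushes the vortex forward with the force $\pi\delta/|c|$, against the drag $\pi|c|\ln R$.

Equation (11) is the radial force balance. Tunneling currents carry excitation across the path, which produces a force $2\pi C_M/\kappa$ to the left of the velocity. This quantifies the Magnus effect invoked in Ref. [2]. The phase field adds the outward force $2\pi b/R$. Near the wall, this is the attraction by the image vortex. For small orbits it becomes an inward pull $\pi^2|c|/4$ from the lagging phase pattern, which makes the opposite sense of rotation possible.

*Conclusions and outlook –* Self-accelerated circling vortices with a finite core are exact solutions of the noninteracting photon condensate model. In the range (8), gain saturation fixes their core size and the losses fix their speed. The Magnus force, the phase lag and the wall together fix the orbit.

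The theorem requires large $\kappa$, so it does not cover the lattice simulations of Ref. [2], where $\kappa<1$. It does not describe the oblate cores or the pair nucleation seen there. We have not proved stability, and it should not be presumed: the drag decreases with frequency, which suggests that slow, wide orbits are unstable to meandering. Following these solutions to moderate $\kappa$ and $\delta$, and determining their stability, are the natural next steps.

## Supplementary derivations

*Notation –* Put $\epsilon=1/R$, $\ell=\ln R$ and $\sigma=R/\kappa$. We first treat $\rho$ and $v$ as free parameters, with $\rho$ in a compact part of $(0,1)$ and $v_0/2\le|v|\le2v_0$. Set

$$
s=\mathrm{sgn}\,v,\quad c=\epsilon v,\quad \omega=v/\rho,\quad \Omega=\epsilon^2\omega,\quad \mathbf u=\Omega(-x_2,x_1),
$$

$$
\lambda=\frac\Omega\delta,\qquad \beta=\frac{2\alpha^2}{\delta(1+\alpha^2)} .
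$$

Then $|\mathbf u|+\alpha=O(\epsilon)$, $|\lambda|\asymp1/\ell$ and $\beta\asymp\sigma^2/\ell$.

We write $\tilde O(X)$ for $O(\beta^{-C}X)$ with an absolute exponent $C$. This absorbs powers of $\ell$. Only finitely many such estimates occur, and we fix $\tau$ so small that all these factors are below $\epsilon^{-1/20}$.

The polar angle of $x$ is $\varphi$, and $(r,\vartheta)$ are the polar coordinates of $y=x-p$. Also $\langle r\rangle=1+r$, $\langle F,G\rangle=\mathrm{Re}\int\bar FG$, and $\|\cdot\|$ is the $L^2(D)$ norm. We use the standard bounds $|\nabla^k(1-f^2)|\le C\langle r\rangle^{-2-k}$. Multiplying the equation for $f$ by $r^2f'$ and integrating gives $\int(1-f^2)^2d^2y=2\pi$.

In the rotating frame, Eq. (3) is equivalent to

$$
\mathcal F:=(1+i\alpha)\nabla^2\psi+\mathbf u\cdot\nabla\psi+(i\mu+g)\psi=0,\tag{s1}
$$

$$
\mathcal H:=\lambda\partial_\varphi h+1-n+\frac\beta\alpha(\mathbf u\cdot j+\mu n)-\beta\big(gn+\tfrac12\mathbf u\cdot\nabla n\big)=0.\tag{s2}
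$$

Here (s1) was used to eliminate $\nabla\cdot j$. For arbitrary fields,

$$
\mathrm{Im}\,\bar\psi\mathcal F=\nabla\cdot\big(j+\tfrac\alpha2\nabla n\big)-\alpha|\nabla\psi|^2+\mathbf u\cdot j+\mu n.\tag{s3}
$$

*Outer phase –* On the unit disk, with $X=\epsilon x$, $P=\epsilon p$ and $Y=X-P$, we solve

$$
(\nabla^2+\omega\partial_\varphi)(\vartheta+\theta_0)+\nu_0=0,\qquad\partial_n(\vartheta+\theta_0)=0.\tag{s4}
$$

Since $\partial_\varphi\vartheta=1+\rho Y_1/|Y|^2$, we write

$$
\theta_0=-\tfrac v2Y_1\ln|Y|+\theta_{\rm reg}.\tag{s5}
$$

The source in the equation for $\theta_{\rm reg}$ is only logarithmically singular. The kernel and cokernel of the operator consist of constants, so a solution $\theta_{\rm reg}\in W^{2,4}\subset C^{1,1/2}$ exists for exactly one $\nu_0$. We normalize $\theta_{\rm reg}(P)=0$. Rescaled elliptic estimates give $|\nabla^k\theta_0|\le C|Y|^{1-k}(1+|\ln|Y||)$.

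We claim that $\partial_2\theta_{\rm reg}(P)=b(\rho,v)$. Expand $\vartheta+\theta_0$ in modes $\mathrm{Im}[\Theta_m(\varrho)e^{im\varphi}]$, where $\varrho=|X|$. For $m\ge1$, the modes of $\vartheta$ are $-(\varrho/\rho)^m/m$ inside the orbit and $(\rho/\varrho)^m/m$ outside. Hence $\Theta_m$ jumps by $2/m$ at $\varrho=\rho$, while its one-sided derivatives agree. With $z=\rho q_m$ and $\tilde K_m=K_m-I_mK_m'(q_m)/I_m'(q_m)$, Eq. (s4) gives

$$
\Theta_m=\frac{2z}m\begin{cases}\tilde K_m'(z)\,I_m(q_m\varrho),&\varrho<\rho,\\ I_m'(z)\,\tilde K_m(q_m\varrho),&\varrho>\rho.\end{cases}
$$

The mode of $\theta_0$ on the orbit is the mean of the two limits. It equals $\Pi_m/m$, where $\Pi_m=z(I_m\tilde K_m)'(z)$. On the orbit $Y_1=O(\varphi^2)$, so $\theta_0$ is $C^{1,1/2}$ in $\varphi$. Differentiating its Fourier series at $\varphi=0$ gives $\rho\,\partial_2\theta_{\rm reg}(P)=\sum\mathrm{Re}\,\Pi_m$, as claimed.

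To prove Eq. (7), let $\nabla_m^2$ be the radial Neumann Laplacian of mode $m$, and let $G_\omega=(-\nabla_m^2-im\omega)^{-1}$. Positivity of the heat kernel gives $|G_\omega F|\le G_0|F|$. If $\Theta^0_m$ is the real solution for $\omega=0$, the resolvent identity yields

$$
\mathrm{Re}\,(\Theta_m-\Theta_m^0)=-m^2\omega^2\,\mathrm{Re}\,G_\omega G_0\Theta_m^0 .
$$

Put $t=\ln\varrho$ and $t_0=\ln\rho$. The kernel of $G_0$ is at most $m^{-1}e^{-m|t-t'|}e^{2t'}$, and $|\Theta^0_m|\le2m^{-1}e^{-m|t-t_0|}$. At $\omega=0$ one has $\Pi_m=\rho^{2m}$. Thus, for $m\ge2$,

$$
|\mathrm{Re}\,\Pi_m-\rho^{2m}|\le2\omega^2\!\iint_{t,t'<0}\!e^{-m(|t-t_0|+|t-t'|+|t'-t_0|)+\frac74(t+t')}\,dt\,dt'\le\frac{16v^2\rho^{3/2}}{(2m-7/2)^2}.
$$

So $b$ is continuous, and

$$
b=\frac{\mathrm{Re}\,\Pi_1}\rho+\frac{\rho^3}{1-\rho^2}+O(v^2\rho^{1/2}).
$$

As $\rho\to1$, $\Pi_1$ stays bounded. As $\rho\to0$, the ratio $K_1'(q_1)/I_1'(q_1)$ vanishes, and $\Pi_1=\frac12z^2(\ln z+\text{real constant})+o(\rho)$ with $z^2=-iv\rho$. This proves Eq. (7). Complex conjugation shows that $b$ is even in $v$.

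*Approximate solution –* Let $\zeta(r)$ be a smooth cutoff, equal to 0 for $r\le1$ and to 1 for $r\ge2$. Put $\theta_*=\zeta\,\theta_0(\epsilon x)$, $\Theta=\vartheta+\theta_*$ and $\mu_0=\epsilon^2\nu_0$. The source of the trail is

$$
S=(1-f^2)(1-\beta f^2)+\frac\beta\alpha f^2(\mathbf u\cdot\nabla\Theta+\mu_0).
$$

Extend it smoothly to the plane with support in $|x|\le2R$, so that $|\nabla^kS|\le C\langle r\rangle^{-1-k}$. On the plane, define

$$
A=\beta+2(1-\beta)(2-\nabla^2)^{-1},\qquad S_t=e^{-tA}S,
$$

$$
h_0(x)=\int_0^\infty S_t(\mathcal R_{\lambda t}x)\,dt,\qquad a_0=(2-\nabla^2)^{-1}h_0.\tag{s6}
$$

Since $A$ commutes with rotations, $\lambda\partial_\varphi h_0-Ah_0+S=0$.

At wave vector $Q$, the symbol of $A$ is at least $2/(2+Q^2)$. For a large fixed integer $\mathsf m$, the symbol of $e^{-tA}(2-\nabla^2)^{-\mathsf m}$ and its first eight derivatives therefore have $L^1$ norm $O((1+t)^{-4})$. Its kernel is bounded by $C(1+t)^{-4}(1+|x|)^{-8}$. Applying it to $(2-\nabla^2)^{\mathsf m}S$ gives

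$$
|\nabla^kS_t|\le C(1+t)^{-4}\langle r\rangle^{-1-k},\qquad k\le3,\tag{s7}
$$

and likewise for $(2-\nabla^2)^{-1}S_t$.

Let $d=\big||x|-\rho R\big|$ be the distance to the orbit. Then $r\gtrsim d+R|\varphi|$ for $|\varphi|\le\pi$. Integrating (s7) one revolution at a time, we obtain

$$
|\nabla^kh_0|+|\nabla^ka_0|=\tilde O(\epsilon)\langle d\rangle^{-k}.\tag{s8}
$$

Within unit distance of the wall, we modify $a_0$ by $\tilde O(\epsilon^2)$ in $C^2$ so that $\partial_n[(1+a_0)f]=0$. The approximate field

$$
U=EV,\qquad E=(1+a_0)e^{i\theta_*},
$$

then satisfies the boundary condition.

Let $n_0,g_0,\mathcal F_0,\mathcal H_0$ be evaluated at $(U,h_0,\mu_0)$, and let $Lw=\nabla^2w+(1-f^2)w-2V\mathrm{Re}\,\bar Vw$. Direct expansion gives, pointwise in $D$,

$$
\mathcal F_0/E=L[(a_0+i\theta_*)V]+h_0V+i\alpha\nabla^2V+c\,\partial_2V+\tilde O(\epsilon^2),\tag{s9}
$$

$$
\mathcal H_0=\lambda\partial_\varphi h_0-2a_0-\beta(h_0-2a_0)+S+\tilde O(\epsilon)\langle r\rangle^{-1}.
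$$

Here $L(uV)=V\nabla^2u+2\nabla u\cdot\nabla V-2f^2V\,\mathrm{Re}\,u$. By (s6), both residuals are $\tilde O(\epsilon)\langle r\rangle^{-1}$.

For $r\ge2$, Eqs. (s3) and (s4) also give

$$
\mathrm{Im}\,\bar U\mathcal F_0=\nabla n_0\cdot\nabla\Theta+\alpha\big(\tfrac12\nabla^2n_0-|\nabla U|^2\big).
$$

Using $\nabla f\cdot\nabla\vartheta=0$, Eq. (s8) and $\int_D\langle d\rangle^{-1}\langle r\rangle^{-1}=O(\ell^2)$, we conclude that

$$
\|\mathcal F_0\|+\|\mathrm{Im}\,\bar U\mathcal F_0\|_{L^1}+\|\mathcal H_0\|=\tilde O(\epsilon).\tag{s10}
$$

*Linear problem –* For $w\in H^2(D)$ with $\partial_nw=0$, put $\chi=\zeta\,\mathrm{Im}(w/U)$ and $\phi=w-i\chi U$. We seek

$$
\psi=e^{i\chi}(U+\phi),\qquad h=h_0+h_1,\qquad\mu=\mu_0+\epsilon^2\nu .
$$

For $k=1,2$, define $[w]_k=\|\phi\|_{H^k}+\|\nabla\chi\|_{H^{k-1}}$. The deviation of $\chi(x)$ from its mean is at most $C\int|\nabla\chi(x')|\,|x-x'|^{-1}d^2x'$, and $\chi(p)=0$. Hence

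$$
\|\chi\|_\infty\le C\sqrt\ell\,[w]_2.\tag{s11}
$$

We use Proposition 1.3 of Ref. [13], which builds on Ref. [14]. It provides $r_0>5$ and $K>0$ with the following property. If $W=Vu\in C_c^\infty(\mathbb R^2\setminus\{0\})$ satisfies

$$
\int_{r<r_0}\mathrm{Re}\,\bar W\partial_kV=0\quad(k=1,2),\qquad\int_{r_0/2<r<r_0}\mathrm{Im}\,u=0,\tag{s12}
$$

then

$$
-\langle W,LW\rangle\ge K\Big(\|W\|^2_{H^1(r<10)}+\int_{r>5}f^2|\nabla u|^2+f^4(\mathrm{Re}\,u)^2\Big).\tag{s13}
$$

By density, this holds for compactly supported $W\in H^1$. We impose (s12) on $W=w/E$ and put $Z_k=1_{r<r_0}\,\partial_kV/\bar E$. Then $\langle Z_k,w\rangle=0$, and $\int\mathrm{Im}\,\bar UZ_k=0$ by parity.

With $n_1=2\,\mathrm{Re}\,\bar U\phi$, the linear parts of $e^{-i\chi}\mathcal F$ and $\mathcal H$ are

$$
\begin{aligned}
\mathcal L_1={}&(1+i\alpha)(\nabla^2\phi+iU\nabla^2\chi+2i\nabla\chi\cdot\nabla U)+(\mathbf u\cdot\nabla+i\mu_0+g_0)\phi\\
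&+(i\mathbf u\cdot\nabla\chi+i\epsilon^2\nu+h_1-n_1)U,\\
\mathcal L_2={}&\lambda\partial_\varphi h_1-\beta n_0h_1-n_1+\mathcal M .
\end{aligned}
$$

The remainder $\mathcal M$ is independent of $h_1$ and contains at most first derivatives of $w$. Since $\beta\epsilon/\alpha\asymp\sqrt{\beta/\ell}$, it obeys $\|\mathcal M\|\le C\sqrt{\beta/\ell}\,([w]_1+|\nu|)$.

**Lemma.** *For small $\epsilon$ and $F,H\in L^2$, the system $\mathcal L_1=F+\sum_k\Lambda_kZ_k$, $\mathcal L_2=H$ has a unique solution $(w,h_1,\nu,\Lambda)$ subject to (s12). It satisfies*

$$
[w]_2+\|h_1\|+\|\partial_\varphi h_1\|+|\nu|=\tilde O(N),\qquad N=\|F\|+\|\mathrm{Im}\,\bar UF\|_{L^1}+\|H\|.
$$

*Proof.* (i) Put $j_1=\mathrm{Im}(\bar\phi\nabla U+\bar U\nabla\phi)$. Linearizing (s3) gives

$$
\mathrm{Im}\,\bar U\mathcal L_1=\nabla\cdot\big(j_1+n_0\nabla\chi+\tfrac\alpha2\nabla n_1\big)+\mathbf u\cdot\nabla\chi+\epsilon^2\nu n_0+\mathcal E,\tag{s14}
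$$

$$
\mathcal E=\mathbf u\cdot[j_1+(n_0-1)\nabla\chi]+\mu_0n_1-2\alpha\,\mathrm{Re}\,\nabla\bar U\cdot(\nabla\phi+iU\nabla\chi)-\mathrm{Im}\,\bar\phi\mathcal F_0 .
$$

For $r\ge2$, $\phi/U$ is real and $j_1=n_1\nabla\Theta$. Also $\|\nabla U\|+\|n_0-1\|=\tilde O(1)$. Hence $\|\mathcal E\|_{L^1}=\tilde O(\epsilon)[w]_1$, and integrating (s14) gives

$$
|\nu|\le CN+\tilde O(\epsilon)[w]_1 .
$$

(ii) Pair $\mathcal L_1$ with $\phi$, Eq. (s14) with $\chi$, and $\mathcal L_2$ with $h_1/2$, and add. The rotation terms are antisymmetric, the multipliers drop out, and the terms $\int h_1n_1$ cancel. With (s11), we get

$$
\mathcal Q+\frac\beta2\int n_0h_1^2\le\|h_1\|(\|\mathcal M\|+\|H\|)+\tilde O(N+\epsilon[w]_2)\,[w]_2,\tag{s15}
$$

$$
\mathcal Q=\int|\nabla\phi|^2-g_0|\phi|^2+\tfrac12n_1^2+2j_1\cdot\nabla\chi+n_0|\nabla\chi|^2 .
$$

(iii) We claim that $\mathcal Q\gtrsim[w]_1^2$. Replacing $(U,\phi,g_0)$ by $(V,\phi/E,1-f^2)$ changes $\mathcal Q$ by $\tilde O(\epsilon)[w]_1^2$. After this replacement, $\mathcal Q=-\langle W,LW\rangle$ for compactly supported fields.

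Among the dyadic annuli $r_1<r<2r_1$ with $\epsilon^{-1/4}\le r_1\le\epsilon^{-1/2}$, one carries at most a fraction $C/\ell$ of $[w]_1^2$. Across it, interpolate $\phi$ to zero and $\chi$ to its mean on the annulus. By Poincaré's inequality, this costs $O([w]_1^2/\ell)$. A logarithmic cutoff in the plane then takes the constant $\chi$ to zero at arbitrarily small cost.

Equation (s13) now controls the region $r<r_1$. For $r>r_1$, the integrand is pointwise coercive, because $1-f^2$ and $\nabla\vartheta$ are small there. This proves the claim.

(iv) The weight $n_0$ vanishes in the core, where we use transport instead. A disk $r<r_2\le\epsilon^{-1/2}$ subtends an angle $O(\epsilon r_2)$. The Sobolev inequality in $\varphi$ therefore gives

$$
\int_{r<r_2}h_1^2\le C\epsilon r_2\big(\|h_1\|^2+\|\partial_\varphi h_1\|^2\big).\tag{s16}
$$

The equation $\mathcal L_2=H$ gives $\|\partial_\varphi h_1\|\le C\ell(\|h_1\|+[w]_1+N)$. Taking $r_2=1$, we find

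$$
\|h_1\|^2\le C\int n_0h_1^2+\tilde O(\epsilon)([w]_1+N)^2 .
$$

The term $C\sqrt{\beta/\ell}\,\|h_1\|[w]_1$ in (s15) can now be absorbed, so

$$
[w]_1^2+\beta\|h_1\|^2=\tilde O\big(N^2+N[w]_2+\epsilon[w]_2^2\big).\tag{s17}
$$

(v) Pairing the first equation with fixed smooth cutoffs of $\partial_kV$ bounds $|\Lambda|$ by $C([w]_1+\|h_1\|+N)$. The same bound then holds for $[w]_2$. Near the core, this is interior elliptic regularity. For $r\ge2$, write $u=w/U$. Then

$$
\mathcal L_1/U=(1+i\alpha)\nabla^2u+O(|\mathrm{Re}\,u|+|\nabla u|+|h_1|+\epsilon^2|\nu|),
$$

and for Neumann functions on a disk, the $L^2$ norm of the Hessian is at most that of the Laplacian. Together with (s17), this proves the estimate.

(vi) For fixed $\epsilon$, the system is a compact perturbation of a triangular one with diagonal entries $(1+i\alpha)\nabla^2-1$ and $\lambda\partial_\varphi-\beta n_0$. Both are invertible, the second because $n_0$ has mean at least $1/2$ on every circle about the origin. There are three constraints and three scalar unknowns, so the Fredholm index is zero. Uniqueness therefore implies existence. ∎

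*Nonlinear correction –* The nonlinear parts of $e^{-i\chi}\mathcal F$ and $\mathcal H$ are polynomials with bounded coefficients in $\phi$, $\nabla\phi$, their conjugates, $\nabla\chi$, $\nabla^2\chi$, $h_1$ and $\epsilon\nu$. Apart from factors $\phi$ and $\bar\phi$, each monomial contains either at most two first derivatives or just one of the last three quantities.

The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ thus give quadratic bounds, and the corresponding Lipschitz bounds, in $L^1\cap L^2$, uniformly in $\epsilon$. By (s10), the Lemma and the contraction principle, there is a solution of

$$
e^{-i\chi}\mathcal F=\sum_k\Lambda_kZ_k,\qquad\mathcal H=0,
$$

with

$$
[w]_2+\|h_1\|+\|\partial_\varphi h_1\|+|\nu|=\tilde O(\epsilon).\tag{s18}
$$

It depends continuously on $(\rho,v)$. It remains to choose these two parameters so that $\Lambda=0$.

*Force balance –* Let $r_*=\epsilon^{-1/6}$, $\zeta_*=1-\zeta(r/r_*)$ and

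$$
\mathcal P_k=\langle\zeta_*\partial_kV,\,e^{-i\chi}\mathcal F/E\rangle .
$$

The matrix relating $\mathcal P$ to $\Lambda$ is close to a positive multiple of the identity. So it suffices to solve $\mathcal P=0$.

We first show that the correction (s18) contributes only $\tilde O(\epsilon^{7/6})$ to $\mathcal P_k$. Its nonlinear terms are $\tilde O(\epsilon^2)$, and $\mathcal L_1/E=L(w/E)+h_1V+\tilde O(\epsilon^2)$ in $L^2$. Since $L\partial_kV=0$, the function $L(\zeta_*\partial_kV)$ is supported in $r_*\le r\le2r_*$, where

$$
L(\zeta_*\partial_kV)=ie^{i\vartheta}(\zeta_*''-\zeta_*'/r)\,\partial_k\vartheta+O(r_*^{-5}).\tag{s19}
$$

By (s11), the term $L(w/E)$ contributes $\tilde O(\epsilon/r_*)$. By (s16), the term $h_1V$ contributes $\tilde O(\epsilon\sqrt{\epsilon r_*})$.

We now evaluate the terms of (s9). The term $i\alpha\nabla^2V$ drops out by parity. The term $c\,\partial_2V$ contributes only to $\mathcal P_2$, and gives $\pi c\ln r_*+O(\epsilon)$.

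For the first term, we use (s19), the identity $\int(r\zeta_*''-\zeta_*')\,dr=2$, and the expansion

$$
\theta_*=-\tfrac c2y_1\ln(\epsilon r)+\epsilon\,y\cdot\nabla\theta_{\rm reg}(P)+O((\epsilon r)^{3/2}).
$$

It contributes $-2\pi\epsilon b+o(\epsilon)$ to $\mathcal P_1$ and $-\pi c\ln(\epsilon r_*)+O(\epsilon)$ to $\mathcal P_2$.

The trail term $h_0V$ contributes

$$
T_k=\tfrac12\int\zeta_*(1-f^2)\,\partial_kh_0+\tilde O(\epsilon/r_*).
$$

In (s6), substitute $t=\eta z$ with $\eta=\delta/|c|\asymp\epsilon\ell$, so that $z$ is arc length along the orbit. For $r\le2r_*$, we split the integral for $\nabla h_0$ into three ranges and use (s7).

- For $z>\pi\rho R$ we have $t\gtrsim\ell$, and the contribution is $O(\eta\ell^{-4})$.
- For $\epsilon^{-1/4}<z<\pi\rho R$ the integrand is $O(z^{-2})$, and the contribution is $O(\eta\epsilon^{1/4})$.
- For $z<\epsilon^{-1/4}$ the rotation equals the translation by $sz\,e_2$, up to $O(\epsilon^{1/2})$. Moreover $\nabla S_t=\nabla S_\infty+O(t)+\tilde O(\epsilon)$, where

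$$
S_\infty=(1-f^2)(1-\beta f^2)+\frac{\beta c}\alpha\,\frac{f^2y_1}{r^2}.
$$

Therefore

$$
\nabla h_0=\eta\int_0^\infty\nabla S_\infty(y+sz\,e_2)\,dz+O(\epsilon\ell^{-3}).
$$

The error changes $T_k$ by $o(\epsilon)$, because $\int\zeta_*(1-f^2)=O(\ell)$. Removing $\zeta_*$ from the main term costs $\tilde O(\epsilon/r_*)$. For $k=2$, we obtain

$$
T_2=-\frac\delta{2c}\int(1-f^2)S_\infty+o(\epsilon)=-\frac{\pi\delta}c+O(\epsilon).
$$

For $k=1$, only the part of $S_\infty$ that is odd in $y_1$ survives. Both factors are even in $y_2$, so the integral over $y_2$ and $z$ equals $\frac12\mathcal A\mathcal B'$. Since $\eta\beta c/\alpha=2s\alpha/(1+\alpha^2)$, this gives $T_1=2\pi sC_M\alpha+o(\epsilon)$. Altogether,

$$
\begin{aligned}
\mathcal P_1&=2\pi\epsilon\,[\,sC_M\sigma-b(\rho,v)+o(1)\,],\\
\mathcal P_2&=\pi\epsilon\ell\,[\,v-v_0^2/v+O(1/\ell)\,].
\end{aligned}\tag{s20}
$$

Take $v$ in a short fixed interval around $sv_0$. Then $\mathcal P_2$ has opposite signs at its ends. By Eq. (7), $\mathcal P_1<0$ at some fixed $\rho_2$ near 1, and $\mathcal P_1>0$ at some fixed small $\rho_1$. For $s=-1$, the latter uses the additional hypothesis of the theorem. The Poincaré–Miranda theorem gives a common zero in this rectangle, and hence an exact solution. Equations (9)–(11) follow from (s8), (s18) and (s20).

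*Regularity and the zero –* Equation (s2) has the form $\lambda\partial_\varphi h-\beta nh+q=0$, where $q$ depends only on $\psi$ and $\nabla\psi$ and $\|q\|_{L^4}=\tilde O(1)$. Thus

$$
h(x)=\int_0^\infty\exp\Big[-\beta\int_0^tn(\mathcal R_{\lambda t'}x)\,dt'\Big]\,q(\mathcal R_{\lambda t}x)\,dt,
$$

and the exponential is at most $Ce^{-\beta t/2}$. So $h$ is as regular as $\nabla\psi$, and elliptic bootstrapping in (s1) gives smoothness.

The formula also gives $\|h\|_{L^4}=\tilde O(1)$, so $\psi$ is $\tilde O(1)$ in $C^{1,1/2}$ on $r<3$. There $\psi-V=\tilde O(\epsilon)$ uniformly, and interpolation shows that $\psi-V\to0$ in $C^1$. The only zero of $V$ is nondegenerate. Together with Eq. (9), this shows that $\psi$ has exactly one zero, of winding number $+1$. ∎
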